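\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Var}{Var}

\title{On the threshold of a minor-closed class in a \\ random graph near the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the uniform random graph with $n$ vertices and $\frac n2(1+\lambda n^{-1/3})$ edges. Noy, Ravelomanana and Ru\'e (2012) gave a formula for the limiting probability $p_{\cG}(\lambda)$ that it belongs to a fixed minor-closed class $\cG$. We allow the class to depend on $n$, assuming that its excluded minors have minimum degree at least three. We prove that every such class has a sharp threshold in $\lambda$ if it is left in the range $1\ll\lambda\ll n^{1/3}$. The threshold is governed by the single number
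$$
 b=-\log_2\bigl(1-p_{\cG}(0)\bigr).
$$
At the threshold $\lambda^3$ is always of order $b$, and $\frac23\lambda^3\sim b$ whenever the excluded minors have $o(b)$ edges. For one sparse excluded minor this gives an explicit formula. For example, the $t\times t$ grid becomes a minor at $\lambda\sim(3t^2\log_2t)^{1/3}$. The same results hold for random cubic graphs.
\end{abstract}

\section{Introduction}

Let $G(n,M)$ be chosen uniformly among the graphs with $n$ labelled vertices and $M$ edges, and write $G(\lambda)=G\left(n,\frac n2(1+\lambda n^{-1/3})\right)$. The question of when this graph stops being planar goes back to Erd\H{o}s and R\'enyi \cite{ER}. It happens in the critical window, where $\lambda$ is bounded \cite{JKLP,LPW}. Noy, Ravelomanana and Ru\'e \cite{NRR} computed the limiting probability of planarity for each $\lambda$. More generally, they obtained a series for
$$
 p_{\cG}(\lambda)=\lim_{n\to\infty}\Pr\{G(\lambda)\in\cG\}
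$$
when $\cG$ is a fixed minor-closed class with 3-connected excluded minors.

Every fixed graph becomes a minor inside the window. In this paper we ask when a \emph{large} graph, or some member of a family of large graphs, becomes a minor. By a \emph{class} we always mean the class $\cG=\Ex(\cH)$ of graphs with no minor in $\cH$, where $\cH$ is a nonempty family of simple graphs of minimum degree at least three. Logarithms are to base two. Put
$$
 b(\cG)=-\log\bigl(1-p_{\cG}(0)\bigr).
$$
This number is large exactly when all the excluded minors are large. For an arbitrary sequence of classes with $b=b(\cG_n)\to\infty$ and $b=o(n)$ we prove the following (Theorem \ref{th:main}).

\begin{enumerate}
\item The threshold is sharp. There is a number $\tau=\tau(\cG_n)$ such that, with probability tending to one, $G(\lambda)\in\cG_n$ if $\frac23\lambda^3\le(1-\eps)\tau$, and $G(\lambda)\notin\cG_n$ if $\frac23\lambda^3\ge(1+\eps)\tau$.
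\item We have $(1-o(1))b\le\tau\le Cb$, where $C$ is an absolute constant.
\item If the excluded minors have $o(b)$ edges each, then $\tau\sim b$. Their number is not restricted.
\end{enumerate}
Thus the value at $\lambda=0$ of the function studied in \cite{NRR} predicts the threshold, however far from the window it is. For a single excluded minor $H$ with $v$ vertices, $k$ edges, degrees $d_u$ and $\aut(H)$ automorphisms, let
\begin{equation}\label{eq:I}
 I(H)=(k-v)\log k-\sum_u d_u\log d_u+\log\aut(H).
\end{equation}
We show that $\tau\sim I(H)$ whenever $I(H)/k\to\infty$ (Theorem \ref{th:single}).

These results have a short explanation. For large $\lambda$, the kernel of $G(\lambda)$ is close to a random cubic multigraph in which edges outnumber vertices by $r=\frac23\lambda^3$. On the one hand, $G(0)$ has such a kernel with probability about $2^{-r}$. On the other hand, we prove that a random cubic multigraph can be made to supply one bit of information for each unit of $r$: it contains as a minor a member of \emph{any} family of much smaller cubic multigraphs whose density is at least $2^{-(1-\eps)r}$ (Theorem \ref{th:hit}).

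Earlier work beyond the window concerns particular classes. Fountoulakis, K\"uhn and Osthus \cite{FKO} showed that the largest complete minor has order $\Theta(\lambda^{3/2})$, Do, Erde and Kang \cite{DEK} found the order of the treewidth, and Dowden, Kang and Krivelevich \cite{DKK} found the genus asymptotically. For general minors, the closest results say that a bounded degree expander on $N$ vertices contains all graphs with $cN/\log N$ vertices and edges as minors. This line of work began with Kleinberg and Rubinfeld \cite{KR}; see \cite[Section 8]{Kr} and \cite{CN,KN}. Those theorems treat all the minors simultaneously, which ours do not, but they leave a constant factor undetermined and do not exploit the freedom of choosing a minor from a family.

Our proofs borrow several ideas. We grow trees as Friedman and Pippenger do \cite{FP}. We choose among many possible edges by a rule suggested by the rejection sampling of Harsha, Jain, McAllester and Radhakrishnan \cite{HJMR}. Sharpness is proved by following Friedgut's principle \cite{Fr} that a coarse threshold must have a local cause.

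Section \ref{sec:prelim} reduces the problem to random cubic multigraphs and contains a first moment bound. Section \ref{sec:hit} constructs the minors, and Section \ref{sec:sharp} proves sharpness. In Section \ref{sec:main} we deduce the main theorems and give examples.

One remark is in order. Statements 1 and 2 are analogues, for the minor order, of Friedgut's theorem \cite{Fr} and of the Kahn--Kalai conjecture \cite{KK}, proved by Park and Pham \cite{PP}. Here, however, there is no logarithmic loss. Those theorems do not separate the thresholds considered here, all of which are at $M\sim n/2$.

\section{Preliminaries}\label{sec:prelim}

Multigraphs may have loops and parallel edges. The \emph{excess} of a multigraph is its number of edges minus its number of vertices. Its \emph{core} is, for us, the largest subgraph that has minimum degree at least two and no component that is a cycle. Its \emph{kernel} is obtained from the core by suppressing the vertices of degree two. Passing to the kernel does not decrease the excess. Since excluded minors have minimum degree at least three, a multigraph belongs to a class if and only if its kernel does. We write a.a.s.\ for ``with probability tending to one''.

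For a degree sequence $\mathbf d$, the configuration model $\CM(\mathbf d)$ is given by a uniform pairing of the half-edges. Let $R_r$ be the cubic configuration model on $2r$ vertices. It has excess $r$, and there are $(6r-1)!!$ pairings. For a class $\cG$, put
$$
 q_r=\Pr\{R_r\notin\cG\}.
$$
We often reveal the partner of a half-edge and then delete or contract the resulting edge. The remaining half-edges are still uniformly paired. In particular, a vertex of degree two can be suppressed in this way (it is discarded if it turns out to carry a loop).

\begin{lemma}\label{le:mono}
The sequence $q_r$ is nondecreasing. A configuration model with degrees at most three and excess at least $j\ge0$ is outside $\cG$ with probability at least $q_j$.
\end{lemma}

\begin{proof}
Delete vertices of degree at most one and suppress vertices of degree two, one at a time. This shows that the kernel, given that it has $2i$ vertices, is distributed as $R_i$; moreover $i\ge j$. If we start from $R_r$ minus one edge, then $r-1\le i<r$. Hence $q_{r-1}\le q_r$, and the second statement follows.
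\end{proof}

We collect the known results that we need.

\begin{lemma}\label{le:known}
\begin{enumerate}
\item[(a)] For every class, $2^{-b(\cG)}=\sum_{r\ge0}w_rq_r$, where
$$
 w_r=\sqrt{\frac23}\left(\frac43\right)^r\frac{(6r-1)!!}{6^{2r}(2r)!}\,\frac{r!}{(2r)!}\sim\frac{2^{-r}}{\sqrt{6\pi r}} .
$$
\item[(b)] Let $p=(1+\lambda n^{-1/3})/n$ with $1\ll\lambda\ll n^{1/3}$. There is a random degree sequence $\mathbf d$, with entries at least three, such that every property that holds a.a.s.\ for $\CM(\mathbf d)$ holds a.a.s.\ for the kernel of $G(n,p)$. A.a.s.\ $\mathbf d$ has $(\frac43+o(1))\lambda^3$ entries equal to three, and its other entries sum to $o(\lambda^3)$.
\item[(c)] The number $Y$ of Hamilton cycles of $R_r$ satisfies $\E Y^2\sim3(\E Y)^2$.
\item[(d)] The numbers $X_\ell$ of $\ell$-cycles of $R_r$ converge jointly, with all moments, to independent Poisson variables with means $2^\ell/(2\ell)$. The expected number of copies of a fixed multigraph of positive excess tends to zero.
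\end{enumerate}
\end{lemma}

Part (a) is \cite[Lemma 5 and Theorem 8]{NRR}, based on \cite{JKLP}; here $w_r$ is the limiting probability that the kernel of $G(0)$ has excess $r$. The proof there uses only that membership depends on the kernel, and the asymptotic form is Stirling's formula. Part (b) is \cite[Theorem 2]{DKLP}, together with the fact that a.a.s.\ only the largest component has positive excess \cite{Lu}. For (c) see \cite{FJMRW}, and for (c) and (d) see \cite[Chapter 9]{JLR}.

The next lemma shows that the vertices of degree above three do not matter.

\begin{lemma}\label{le:compare}
Fix $0<\eta<1$. Let $\mathbf d$ have $u\to\infty$ entries equal to three, and let its other entries $d_1,d_2,\ldots\ge4$ have sum $\sigma=o(u)$. Then, uniformly in $\cG$,
$$
 q_{\lfloor(1-\eta)u/2\rfloor}\le\Pr\{\CM(\mathbf d)\notin\cG\}\le q_{\lceil(1+\eta)u/2\rceil}+o(1).
$$
\end{lemma}

\begin{proof}
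Deleting the vertices of degree above three leaves excess at least $(u-\sigma)/2$, so Lemma \ref{le:mono} gives the lower bound. For the upper bound we may assume $\sigma>0$. We extract $\CM(\mathbf d)$ as a minor of $R_{\lceil(1+\eta)u/2\rceil}$.

We keep $y$ \emph{ordinary} vertices of degree three and, for each $d_i$, a \emph{special} vertex of degree $c_i\le d_i$. Initially all vertices are ordinary and $c_i=0$. Put $\Delta=\sum(d_i-c_i)$. A \emph{repair} repeats the following step until $\Delta=0$. Choose $i$ with $c_i<d_i$. If $c_i=0$, turn an ordinary vertex into the $i$th special vertex. Otherwise reveal an edge at the $i$th special vertex. Contract it if its other end is ordinary. If not, delete it and call the step an \emph{accident}.

An accident raises $\Delta$ by two. Any other step lowers both $\Delta$ and $y$, and raises $y-\Delta$ by zero or two. Thus $y-\Delta\equiv u\pmod2$ throughout. We give up if $y-\Delta<u$. Until then each step is an accident with conditional probability at most $\pi=\sigma/u=o(1)$. In a repair that starts with $\Delta=\Delta_0$, the $j$th accident can only occur within the first $\Delta_0+3j$ steps. So it occurs with probability at most $2^{\Delta_0}(8\pi)^j$.

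We begin with one repair. It has $\Delta_0=\sigma$, and giving up requires $(\eta u-\sigma)/2$ accidents, which has probability $o(1)$. Then, while $y>u$, we perform a \emph{round}: delete an edge at the first special vertex, suppress its other end if that is ordinary, and repair. This repair starts with $\Delta_0\le2$, after $y-\Delta$ has dropped by two. In a round that starts with $y=u+2j$, giving up therefore requires $j$ accidents. Each round lowers $y$, so we give up in some round with probability at most $\sum_{j\ge1}4(8\pi)^j=o(1)$. Otherwise we finish with $y=u$ and $\Delta=0$, and the remaining half-edges are uniformly paired.
\end{proof}

An \emph{expansion} of a graph $H$ of minimum degree at least three is a cubic multigraph obtained by replacing each vertex $u$ with a trivalent tree whose $d_u$ leaves are the half-edges at $u$. It has the same excess as $H$. By considering a minimal model of the minor, one sees that a cubic multigraph has $H$ as a minor if and only if it contains a subdivision of an expansion of $H$.

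\begin{lemma}\label{le:first}
Suppose that the members of $\cH$ have at most $k$ edges. Let $\cE_x$ be the set of cubic pairings on $2x$ vertices that are isomorphic to an expansion of a member of $\cH$, and define $J$ by $2^{-J}=\max_{x\le k}|\cE_x|/(6x-1)!!$. Then
$$
 J-O\bigl(k\log(2+J/k)\bigr)\le b(\Ex(\cH))\le J+O(k).
$$
\end{lemma}

\begin{proof}
For the maximizing $x$ we have $2^{-b}\ge w_xq_x\ge2^{-J-O(k)}$, which is the upper bound.

Let $1\le x\le\min(k,r)$ and $s=r-x$. We count the subdivisions in $R_r$ of members of $\cE_x$ according to the number $L$ of subdividing vertices. Each is obtained $(2x)!\,6^{2x}$ times by labelling its branch vertices and their half-edges. So their expected number is
$$
 |\cE_x|\binom{2r}{2x}\sum_{L=0}^{2s}\binom{L+3x-1}{L}(2s)_L\,6^L\,\frac{(6s-2L-1)!!}{(6r-1)!!}
 \le2^{-J}\binom{2r}{2x}\binom{2r+x}{3x}\max_Lt_L,
$$
where $t_L=(2s)_L6^L(6s-2L-1)!!/(6s-1)!!$. We have used $(6x-1)!!\,(6s-1)!!\le(6r-1)!!$. Since $(6s)!!\le(6s+1)(6s-1)!!$,
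$$
 t_L\le(6s+1)\,3^L\,\frac{(2s)_L}{(3s)_L}=(6s+1)\,3^L\binom{3s-L}{s}\Big/\binom{3s}{s}\le(6s+1)^2\,2^s .
$$
The last step follows from $\binom{3s-L}{s}2^s\le3^{3s-L}$ and $\binom{3s}{s}\ge(27/4)^s/(3s+1)$. Summing over $x$ gives $q_r\le2^{r-J+O(k\log(2+r/k))}$. We insert this in Lemma \ref{le:known}(a) for $r\le J$, and use $q_r\le1$ for $r>J$. The result is $2^{-b}\le2^{-J+O(k\log(2+J/k))}$.
\end{proof}

\section{Finding minors in random cubic multigraphs}\label{sec:hit}

We start with a form of the theorem of Friedman and Pippenger \cite{FP}. We include their argument because we need the tree to be grown on demand.

\begin{lemma}\label{le:tree}
Let $a\ge2$, and let $X$ be a graph with at least $50a$ vertices in which any two disjoint sets of $a$ vertices are joined by an edge. Then a tree $T$ can be grown in $X$, starting from one vertex, so that the following holds as long as $|T|\le a/2$. Whichever vertex of degree less than three in $T$ is named, we can attach a new leaf to it.
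\end{lemma}

\begin{proof}
Take a largest set $W$ with $|W|\le2a$ that has at most $4|W|$ neighbours outside itself. At least $40a$ vertices outside $W$ have no neighbour in $W$, so $|W|<a$. We work in $X-W$. By maximality, every set $S$ with $|S|\le a$ has a neighbourhood $\Gamma(S)$ of size at least $4|S|$ there. Define
$$
 \phi(S)=|\Gamma(S)\setminus T|-\sum_{v\in S}(3-\deg_Tv),
$$
with $\deg_Tv=0$ for $v\notin T$. This function is submodular, and $\phi(S)\ge|S|-|T|$ when $|S|\le a$. We maintain $\phi(S)\ge0$ for $|S|\le a$, which holds initially.

Call $S$ \emph{tight} if $|S|\le a$ and $\phi(S)=0$. Tight sets have size at most $|T|\le a/2$, so by submodularity they are closed under union. Let $u$ be the named vertex, and let $S_0$ be the largest tight set avoiding $u$. Since $\phi(S_0\cup\{u\})\ge0$, the vertex $u$ has a neighbour $w\notin T\cup\Gamma(S_0)$. Attaching $w$ to $u$ lowers $\phi(S)$ by at most one, and only if $u\notin S$ and $w\in\Gamma(S)$. No such $S$ is tight.
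\end{proof}

Put $N=2r$. Let $G$ be the cycle $1,2,\dots,N$ together with a uniform perfect matching, whose edges we call \emph{chords}. Up to isomorphism, $G$ is $R_r$ biased by its number of Hamilton cycles. By Lemma \ref{le:known}(c) and the Cauchy--Schwarz inequality, every property $\mathcal P$ of multigraphs satisfies
\begin{equation}\label{eq:CS}
 \Pr\{G\in\mathcal P\}^2\le(3+o(1))\Pr\{R_r\in\mathcal P\}.
\end{equation}

Fix $0<\delta<1/100$, and put $m=\lceil10^5/\delta\rceil$, $\nu=\lfloor\delta N/m\rfloor$ and $a=\lfloor\nu/100\rfloor$. Cut the first $\nu m$ vertices of the cycle into $\nu$ \emph{segments} of $m$ consecutive vertices. A chord is \emph{inner}, a \emph{link} or \emph{outer} according as two, one or none of its ends lie in segments. We define two graphs.
\begin{itemize}
\item The vertices of $X$ are the segments that contain the end of a link. Two of them are adjacent if an inner chord joins them.
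\item The vertices of $B$ are the ends of the outer chords. Its edges are the outer chords and the edges of the path through these ends in increasing order. It has maximum degree at most three and excess at least $(1-2\delta)r-1$.
\end{itemize}
A link \emph{lands} at $v$ if $v$ is the first vertex of $B$ after the outer end of the link. Contracting the outer ends forward along the cycle, we see that $G$ has a minor consisting of $X$ and $B$, with each link attached at the vertex where it lands.

We expose the inner chords, and we expose $B$ as a graph on an ordered set, without the positions of its vertices on the cycle. Given this, the outer ends of the links are interleaved uniformly at random with $V(B)$. We shall reveal their relative positions one at a time. The next end is then uniform among at most $N$ gaps, one of which immediately precedes any given $v\in V(B)$. Hence
\begin{equation}\label{eq:land}
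 \Pr\{\text{the next link lands at }v\mid\text{the past}\}\ge1/N\qquad\text{for every }v\in V(B).
\end{equation}

\begin{lemma}\label{le:good}
For every $\zeta>0$ there is $0<\theta\le\zeta$ such that, for large $N$, the following hold with probability at least $9/10$.
\begin{enumerate}
\item[(a)] The graph $X$ satisfies the hypothesis of Lemma \ref{le:tree}.
\item[(b)] Every family of vertex-disjoint subgraphs of $B$, each of excess at most $\theta N$, has total excess at most $2\zeta N$.
\end{enumerate}
\end{lemma}

\begin{proof}
A segment has no link with probability at most $\delta$. So $X$ has at least $\nu/2$ vertices with probability at least $1-2\delta$. Given two disjoint sets of $a$ segments, expose the chords at the first set one by one. The probability that no chord joins the two sets is at most $\exp(-(am)^2/(2N))\le e^{-2\nu}$. There are at most $4^\nu$ pairs of sets, and (a) follows.

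Let $t=\lfloor(1+\zeta)s\rfloor+1$. For $s/N$ small, the expected number of $s$-sets that span at least $t$ edges of $R_r$ is at most
$$
 \binom Ns2^{3s}(2s/N)^t\le(16e)^s(2s/N)^{t-s}.
$$
As $t-s\ge\max(1,\zeta s)$, the sum over $s\le\alpha N$ tends to zero for some $0<\alpha<1$. By \eqref{eq:CS}, a.a.s.\ every subgraph of $G$ with $s\le\alpha N$ vertices has excess at most $\zeta s$. Disjoint subgraphs of $B$ subdivide to disjoint subgraphs of $G$ with the same excesses, and at most $1/\alpha$ of these have more than $\alpha N$ vertices. So (b) holds with $\theta=\zeta\alpha$.
\end{proof}

The following is the main step of the paper.

\begin{theorem}\label{th:hit}
For every $\eps>0$ there is a constant $C_\eps$ with the following property. Let $x\ge1$, and let $\cA$ be any set of at least $2^{-I}(6x-1)!!$ cubic pairings on $2x$ vertices. If
$$
 r\ge(1+\eps)I+C_\eps x,
$$
then $R_r$ has a member of $\cA$ as a minor with probability at least $1/13$.
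\end{theorem}

\begin{proof}
Put $g=(2-\delta)/(1+\delta)$, where $\delta<1/100$ is so small that $(1+\eps)(1-\delta)(1-5\delta)\log g\ge1$. Let
$$
 \kappa=\frac{\delta}{1000m},\qquad\zeta=\frac{\kappa\delta}{200},\qquad\rho=\left\lceil\frac{400}{\kappa\delta}\right\rceil,
$$
and take $\theta$ from Lemma \ref{le:good}. By choosing $C_\eps$ large we may assume that $N$ is large and that $x/N$ is small in terms of all these constants. Condition on $X$ and $B$ satisfying Lemma \ref{le:good}. By \eqref{eq:CS}, it suffices to find the minor in $G$ with conditional probability at least $9/10$.

\medskip\noindent\emph{The construction.}
Call the $6x$ half-edges that we have to pair \emph{terminals}. Using Lemma \ref{le:tree}, grow a path $z_1\cdots z_{2x}$ in $X$. The branch set $Z_i$ of the $i$th vertex is a path in $X$, initially $\{z_i\}$. A \emph{trial} for a terminal of the $i$th vertex extends $Z_i$ by a new segment and reveals one link of that segment. Since $a/2-2x\ge\kappa N$, the lemma allows $\kappa N$ trials, distributed among the terminals in any way.

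We keep a subgraph $F$ of $B$, initially its core. Let $K$ be the kernel of $F$, so that $K$ is cubic and $V(K)\subseteq V(B)$. To \emph{remove} a connected set $S$ of vertices of $K$ is to replace $F$ by the core of $F-S$. At most $2|S|+1$ edges of $K$ meet $S$, so this lowers the excess of $K$ by at most $|S|+1$. We also keep a partial pairing of the terminals, and the nonempty set $\cA'$ of members of $\cA$ that extend it. We perform the following three steps $3x$ times.

\begin{enumerate}
\item While some connected set $S\subseteq V(K)$ with $|S|\le\theta N$ spans more than $(1+\delta)|S|$ edges of $K$, remove $S$.

\item Each unpaired terminal needs an \emph{anchor}, a vertex of $K$ at which a link from one of its trials has landed. An anchor is lost when it ceases to be a vertex of $K$. For each unpaired terminal without an anchor, make trials until a link lands at a vertex of $K$ whose distance in $B$ from every present anchor exceeds $2\rho$. This vertex is its anchor.

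\item Let $h$ be the first unpaired terminal, and let $s$ be the number of other unpaired terminals. Let $\pi_1\ge\dots\ge\pi_s$ be the proportions of $\cA'$ in which $h$ is paired with each of them. Since $\sum\pi_j=1$ and $\sum_{j\le s}j^{\delta-1}\le s^\delta/\delta$, we can choose $j$ with
\begin{equation}\label{eq:choice}
 s\pi_j\ge\delta\,(s/j)^{1-\delta}.
\end{equation}
Let $U_0$ be the set of anchors of the $j$ terminals corresponding to $\pi_1,\dots,\pi_j$. Let $U_\ell$ be the set of vertices of $K$ within distance $\ell$ of $U_0$ in $K$, and take the least $\ell$ with $|U_\ell|\ge\theta N/4$. Make trials for $h$ until a link lands in $U_\ell$. Follow a shortest path of $K$ from the landing vertex to $U_0$; it ends at the anchor of some terminal $h'$. Pair $h$ with $h'$, discard their anchors, and remove the vertex set of the path.
\end{enumerate}

The paths found in Step 3 correspond to disjoint paths of $B$, and each is joined by two links to the appropriate branch sets. So, if the construction is completed, a member of $\cA$ is a minor of $G$. We must check that $K$ stays large and that $\kappa N$ trials suffice.

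\medskip\noindent\emph{The size of $K$.}
The sets removed in Step 1 give disjoint subgraphs of $B$, with excesses between $\delta|S|$ and $\theta N$. By Lemma \ref{le:good}(b), there are at most $2\zeta N$ of them, and $\sum|S|\le2\zeta N/\delta$. Together they lower the excess by at most $4\zeta N/\delta\le\delta r$.

After Step 1, every set of at most $\theta N$ vertices, connected or not, spans at most $1+\delta$ times as many edges. Suppose that $|U_i|<\theta N/4$. Then $|U_{i+1}|\le\theta N$, and $U_{i+1}$ spans all the edges meeting $U_i$, of which there are at least $(2-\delta)|U_i|$. Hence $|U_{i+1}|\ge g|U_i|$. So $\ell$ exists, and $\ell\le1+\log(N/j)/\log g$. Step 3 therefore lowers the excess by at most
$$
 3+\frac{\log(N/j)}{\log g}.
$$

Consider the density of $\cA'$ among all completions of the partial pairing. It starts at $2^{-I}$ or more and never exceeds one. Step 3 multiplies it by at least $s\pi_j$. Summing over the steps performed up to any time, \eqref{eq:choice} gives
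$$
 (1-\delta)\sum\log(s/j)\le I+3x\log(1/\delta).
$$
As $s$ takes distinct values, we also have $\sum\log(N/s)\le\log(N^{3x}/(3x)!)\le3x\log(eN/(3x))$. Consequently all the executions of Step 3 together lower the excess by at most
$$
 9x+\frac{I+3x\log\bigl(eN/(3\delta x)\bigr)}{(1-\delta)\log g}\le(1-5\delta)r+\delta r-1 .
$$
Here we have used $I\le r/(1+\eps)$ and the smallness of $x/N$. The initial excess is at least $(1-2\delta)r-1$. Thus $K$ always has excess at least $\delta r$, that is, at least $\delta N$ vertices.

\medskip\noindent\emph{The number of trials.}
Let a removal of $S$ change $F$ into $F'$, and put $D=V(F)\setminus V(F')$. The set $D$ is connected in $F$. Indeed, $S$ lies in one component of $F[D]$, and any other component could be added to $F'$, contradicting the maximality of the core. Every anchor lost in this removal lies in $D$ or is adjacent to $D$. These anchors therefore lie in a connected subgraph of $B$ with at most $4|D|$ vertices. They are more than $2\rho$ apart, so there are at most $1+4|D|/\rho$ of them. The sets $D$ are disjoint, and there are at most $3x+2\zeta N$ removals. Hence at most $9x+2\zeta N+4N/\rho$ anchors are ever created.

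At most $6x\cdot3^{2\rho+1}\le\delta N/2$ vertices are too close to a present anchor. By \eqref{eq:land}, each trial succeeds with conditional probability at least $\delta/2$ in Step 2, and at least $\theta/4$ in Step 3. If we stop when the allowance of $\kappa N$ trials runs out, the expected number of trials made is at most
$$
 \frac2\delta\left(9x+2\zeta N+\frac{4N}{\rho}\right)+\frac{12x}{\theta}\le\frac{\kappa N}{10}.
$$
By Markov's inequality, the construction is completed with probability at least $9/10$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We now show that $q_r$ cannot increase slowly. If it did, membership in $\cG$ would essentially depend only on the numbers of short cycles. But short cycles can be created and destroyed by deleting a bounded number of edges.

\begin{theorem}\label{th:sharp}
For every $\eps>0$ there is $r_0$ such that, for every class $\cG$ and every $r\ge r_0$,
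$$
 q_r\ge\eps\quad\Longrightarrow\quad q_{\lfloor(1+\eps)r\rfloor}\ge1-\eps .
$$
\end{theorem}

\begin{proof}
Suppose not. Then there is a sequence of classes and integers $r_1\to\infty$ such that $\eps\le q_i\le1-\eps$ for all $r_1\le i\le(1+\eps)r_1$. Let $u=\lfloor\sqrt{r_1}\rfloor$. By averaging over the middle third of this interval, we find $r$ in it with
$$
 q_r-q_{r-2}\le A/r,\qquad q_{r+u}-q_{r-u}\le A/u,
$$
where $A$ depends only on $\eps$. In particular,
\begin{equation}\label{eq:flat}
 q_{r+i}=q_r+o(1)\qquad\text{for every fixed integer }i.
\end{equation}
Let $f$ be the indicator of $R_r\notin\cG$, so that $\Var f\ge\eps(1-\eps)$. Fix an integer $D\ge1$, put $L=2D+1$, and let $\mathbf X=(X_1,\dots,X_L)$ be the vector of cycle counts. We prove that
\begin{equation}\label{eq:two}
 \E\bigl(f-\E[f\mid\mathbf X]\bigr)^2\le3A/D+o(1),\qquad\Var\E[f\mid\mathbf X]=o(1).
\end{equation}
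Adding these gives a contradiction when $D$ is large.

\medskip\noindent\emph{The first estimate.}
Put $t=3r$. Let $T$ be the Markov operator on pairings of $2t$ points that picks two pairs at random and re-pairs their four points in one of the other two ways. If $R_r$ minus the two pairs is outside $\cG$, then so are $R_r$ and the new pairing. By Lemma \ref{le:mono},
$$
 \langle f,f-Tf\rangle\le q_r-q_{r-2}\le A/r .
$$
Diaconis and Holmes \cite{DH} diagonalized $T$. As a representation of the symmetric group $S_{2t}$, the space of functions on pairings is the direct sum of the Specht modules $S^{2\mu}$ over the partitions $\mu$ of $t$. On $S^{2\mu}$ the operator $T$ has the eigenvalue
$$
 \frac1{t(t-1)}\sum_j\mu_j(\mu_j-j)\le\frac{\mu_1-1}{t-1}.
$$
Let $f_D$ be the projection of $f$ on the modules with $\mu_1>t-D$. All other eigenvalues are at most $1-D/t$, so $\E(f-f_D)^2\le3A/D$.

By the branching rule, each module with $\mu_1>t-D$ contains a nonzero vector fixed by $S_{2t-2D}$. Being irreducible, it is spanned by the translates of this vector. Each translate is invariant under the permutations fixing some $2D$ half-edges, and hence depends only on the pairs formed among those half-edges. Thus $f_D$ is a linear combination of indicators that at most $D$ given pairs are present. Like $f$, it is invariant under relabelling the vertices and the half-edges at each vertex. Averaging over relabellings, we see that $f_D$ is a linear combination of the numbers of copies of multigraphs with at most $D$ edges.

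By Lemma \ref{le:known}(d), a.a.s.\ no subgraph with at most $10D$ edges has positive excess. On this event, each ball of radius $D$ contains at most one cycle, of length at most $L$. Moreover, the number of balls of each isomorphism type is determined by $r$ and $\mathbf X$. These numbers determine the counts of all connected multigraphs with at most $D$ edges. The disconnected ones follow by induction on the number of components, since the product of the counts of the components counts copies of the whole together with overlapping unions. So $f_D$ agrees a.a.s.\ with a function of $\mathbf X$. Truncating this function to $[0,1]$ proves the first estimate in \eqref{eq:two}.

\medskip\noindent\emph{The second estimate.}
Fix lengths $\ell_1,\dots,\ell_j\le L$ with sum $\sigma$. Let $R^*$ be $R_r$ conditioned to contain specified disjoint cycles of these lengths. Up to isomorphism, $R^*$ is $R_r$ biased by the number of such $j$-tuples of cycles. We claim that
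\begin{equation}\label{eq:plant}
 \Pr\{R^*\notin\cG\}=q_r+o(1).
\end{equation}
Deleting the edges of the specified cycles and applying Lemma \ref{le:mono} gives the lower bound $q_{r-\sigma}$, which suffices by \eqref{eq:flat}.

For the upper bound, fix $\Lambda>L$ and put $r'=r+j\Lambda-\sigma$. Let $R'$ be $R_{r'}$ conditioned to contain $j$ specified disjoint cycles of length $\Lambda$. On the $i$th cycle choose $\Lambda-\ell_i$ vertices, and reveal the third edge at each of them. A.a.s.\ these edges lead to distinct vertices outside the specified cycles. Delete them and suppress their ends. The result is distributed as $R^*$, so
$$
 \Pr\{R^*\notin\cG\}\le\Pr\{R'\notin\cG\}+o(1).
$$
Now $R'$ is $R_{r'}$ biased by a variable whose first two moments converge to those of $(P)_j$, where $P$ is Poisson with mean $2^\Lambda/(2\Lambda)$. The ratio of the variance of $(P)_j$ to its squared mean tends to zero as $\Lambda\to\infty$. By the Cauchy--Schwarz inequality, $\limsup|\Pr\{R'\notin\cG\}-q_{r'}|$ is thus arbitrarily small for large $\Lambda$. Together with \eqref{eq:flat}, this proves \eqref{eq:plant}.

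Tuples of distinct cycles that are not disjoint contribute $o(1)$ to the factorial moments of $\mathbf X$. So \eqref{eq:plant} says that these moments have the same limits conditionally on $f=1$ as they have unconditionally. By the method of moments, the conditional and unconditional laws of $\mathbf X$ converge to the same product of Poisson laws. As they are discrete, they converge in total variation. Hence
$$
 \E\bigl|\E[f\mid\mathbf X]-q_r\bigr|=q_r\sum_{\mathbf a}\bigl|\Pr\{\mathbf X=\mathbf a\mid f=1\}-\Pr\{\mathbf X=\mathbf a\}\bigr|\to0,
$$
which gives the second estimate in \eqref{eq:two}.
\end{proof}

\section{Thresholds of minor-closed classes and examples}\label{sec:main}

Define
$$
 \tau(\cG)=\min\{r:q_r\ge1/2\}.
$$
This is finite by Theorems \ref{th:hit} and \ref{th:sharp}, since $q_x>0$ for some $x$.

\begin{theorem}\label{th:main}
Let $\cG_n=\Ex(\cH_n)$, where each $\cH_n$ is a nonempty family of simple graphs of minimum degree at least three. Put $b_n=-\log(1-p_{\cG_n}(0))$ and $\tau_n=\tau(\cG_n)$, and assume that $b_n\to\infty$ and $b_n=o(n)$.
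\begin{enumerate}
\item[(i)] For every fixed $0<\eps<1$,
$$
 \Pr\left\{G\left(n,\tfrac n2(1+\lambda n^{-1/3})\right)\in\cG_n\right\}\longrightarrow
 \begin{cases}
 1&\text{if }\frac23\lambda^3\le(1-\eps)\tau_n,\\[2pt]
 0&\text{if }\frac23\lambda^3\ge(1+\eps)\tau_n.
 \end{cases}
$$
\item[(ii)] For an absolute constant $C$ and large $n$, we have $(1-o(1))b_n\le\tau_n\le Cb_n$.
\item[(iii)] If the members of $\cH_n$ have at most $k_n=o(b_n)$ edges, then $\tau_n\sim b_n$.
\end{enumerate}
The same holds for the uniform simple cubic graph on $2r$ vertices, with $r$ in place of $\frac23\lambda^3$ and without the assumption $b_n=o(n)$.
\end{theorem}

\begin{proof}
We omit the subscript $n$. By Lemma \ref{le:known}(a), $2^{-b}\ge w_\tau/2$, which gives the lower bound in (ii).

For large $b$, the terms with $r>2b$ contribute less than half of the sum in Lemma \ref{le:known}(a). Hence $q_x\ge2^{-b}/(4b+2)\ge2^{-2b}$ for some $1\le x\le2b$. Apply Theorem \ref{th:hit}, with $\eps=1$, to the set of pairings on $2x$ vertices that are outside $\cG$. We get $q_r\ge1/13$ for $r=\lceil(4+2C_1)b\rceil$. By Theorem \ref{th:sharp}, $\tau\le2r$. This proves (ii).

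In (iii), the upper bound of Lemma \ref{le:first} shows that $k=o(J)$, and then the two bounds give $J\sim b$. Apply Theorem \ref{th:hit} to the set $\cE_x$ that attains the maximum defining $J$, and then apply Theorem \ref{th:sharp}. For every fixed $\eps>0$ we obtain
$$
 \tau\le(1+\eps)\bigl((1+\eps)J+C_\eps k+1\bigr).
$$
Therefore $\tau\le(1+o(1))b$.

Since $\tau\to\infty$, Theorem \ref{th:sharp} implies that, for every fixed $0<\eta<1$,
\begin{equation}\label{eq:cubic}
 q_{\lfloor(1-\eta)\tau\rfloor}\to0,\qquad q_{\lceil(1+\eta)\tau\rceil}\to1 .
\end{equation}
This proves the statement on cubic graphs, because $R_r$ is simple with probability bounded away from zero, and is then uniform.

Finally, take $\lambda$ with $\frac23\lambda^3=(1\pm\eps/2)\tau$. By (ii), $1\ll\lambda\ll n^{1/3}$. Let $p=(1+\lambda n^{-1/3})/n$. Lemmas \ref{le:known}(b) and \ref{le:compare}, together with \eqref{eq:cubic}, show that $G(n,p)$ is a.a.s.\ in $\cG$ for the minus sign, and a.a.s.\ outside $\cG$ for the plus sign. The number of edges of $G(n,p)$ fluctuates on the scale $\sqrt n=o(\lambda n^{2/3})$. So (i) follows by monotonicity.
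\end{proof}

For a single excluded minor the threshold is explicit.

\begin{theorem}\label{th:single}
Let $H=H_n$ be a simple graph of minimum degree at least three, with $v$ vertices and $k$ edges, and let $I(H)$ be given by \eqref{eq:I}. If $I(H)/k\to\infty$, then
$$
 \tau(\Ex(H))\sim b(\Ex(H))\sim I(H).
$$
Thus, if also $I(H)=o(n)$, the sharp threshold for $H$ to be a minor of $G(\lambda)$ is $\lambda=\bigl(\frac32I(H)\bigr)^{1/3}$. If $H$ is connected, $k\to\infty$ and the maximum degree is $k^{o(1)}$, then $I(H)\sim(k-v)\log k$.
\end{theorem}

\begin{proof}
Put $x=k-v$, so that $k/3\le x\le k$. We count the cubic pairings on $2x$ vertices together with a spanning forest whose contraction is isomorphic to $H$. There are $(2d-5)!!$ trivalent trees with $d$ labelled leaves, and they have no nontrivial automorphisms. So the count is
$$
 \frac{(2x)!\,6^{2x}}{\aut(H)}\prod_u(2d_u-5)!! .
$$
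Each member of $\cE_x$ is counted at least once and at most $2^{3x}$ times. Dividing by $(6x-1)!!$ and using Stirling's formula, we get $J=I(H)+O(k)$. Lemma \ref{le:first} now gives $b\sim I(H)$, and Theorem \ref{th:main}(iii) applies.

If $H$ is connected, then $\aut(H)\le v\prod_ud_u!$. When the maximum degree is $k^{o(1)}$, the last two terms of \eqref{eq:I} are therefore $o(k\log k)$.
\end{proof}

So, among connected graphs of bounded degree and minimum degree at least three, the threshold depends asymptotically only on the excess. A planar graph appears at the same time as an expander with the same excess. Here are some values of $\frac23\lambda^3$ at the threshold.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
H&\tau\sim\\ \hline
\text{any connected cubic graph on $2t$ vertices}&t\log t\\
\text{the $t\times t$ grid}&2t^2\log t\\
\text{$t$ disjoint copies of $K_4$}&3t\log t\\
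\text{the $t$-dimensional hypercube}&t^2\,2^{t-1}\\
\text{the incidence graph of a projective plane of order $t$}&t^3\log t
\end{array}
$$
The grid has four vertices of degree two. However, if $H_t$ is obtained by suppressing them, then the grid lies between $H_t$ and $H_{t+2}$ in the minor order, so Theorem \ref{th:single} still gives its threshold. In particular, for $1\ll\lambda\ll n^{1/3}$, the largest square grid minor of $G(\lambda)$ a.a.s.\ has side
$$
 (1+o(1))\sqrt{\frac{2\lambda^3}{9\log\lambda}} .
$$

Parts (i) and (ii) of Theorem \ref{th:main} require no further knowledge of the excluded minors. They show, for instance, that having treewidth above $t$ and having a $K_t$ minor have sharp thresholds in this range. For such classes, whose excluded minors need not have $o(b)$ edges, we locate the threshold only up to an absolute constant, and we do not know whether $\tau\sim b$ holds. It would also be interesting to know whether a random cubic graph on $2r$ vertices contains \emph{simultaneously} all the connected cubic graphs of excess at most $(1-\eps)r/\log r$ as minors. By Theorem \ref{th:single}, this constant would be best possible.

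\end{document}
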